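\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\kk}{\mathbf k}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Zero Lyapunov exponents in strata]{The Number of Zero Lyapunov Exponents in Strata of Abelian Differentials}
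\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kontsevich--Zorich cocycle over an invariant subvariety of a genus $g$ stratum with $n$ zeros has at least $g/3-(n+7)/6$ positive Lyapunov exponents. There are square-tiled surfaces with four zeros and only $g/3$ positive exponents, so in strata with $o(g)$ zeros the largest possible proportion of vanishing exponents is asymptotically $2/3$. The previous bound was $5/6$. With no restriction on the zeros, we show that more than $(g-2)/5$ exponents are positive, and at least $(g-3)/4$ for Teichm\"uller curves.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $X$ be a compact Riemann surface of genus $g\ge2$ carrying a holomorphic one form $\omega\ne0$. The pairs $(X,\omega)$ in which $\omega$ vanishes at exactly $n$ points, to orders $k_1,\ldots,k_n$, make up the \emph{stratum} $\cH(k_1,\ldots,k_n)$. The group $\mathrm{GL}^+(2,\bR)$ acts on each stratum. Its orbit closures are the \emph{invariant subvarieties}. Each of them is algebraic and carries a natural ergodic probability measure on its unit area locus \cite{EM18,EMM15,Fil16}. A closed orbit projects to a \emph{Teichm\"uller curve}, and we use this name for the orbit as well.

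Transporting $H^1(X;\bR)$ along the Teichm\"uller flow on an invariant subvariety $\cM$ defines the \emph{Kontsevich--Zorich cocycle}. Its Lyapunov exponents are $\pm\lambda_1,\ldots,\pm\lambda_g$, where $1=\lambda_1\ge\cdots\ge\lambda_g\ge0$. We write $\pos(\cM)$ for the number of indices $i$ with $\lambda_i>0$.

Forni proved that $\pos(\cM)=g$ when $\cM$ is a component of a stratum \cite{For02}. Smaller invariant subvarieties can have zero exponents, and the problem is to say how many. The known general bound comes from the formula of Eskin, Kontsevich and Zorich \cite[Theorem~1]{EKZ14}, which applies to every $\cM$ by \cite{AMY13} and gives
\begin{equation}\label{eq:EKZ}
\pos(\cM)\ge\lambda_1+\cdots+\lambda_g\ge\frac1{12}\sum_{i=1}^n\frac{k_i(k_i+2)}{k_i+1}.
\end{equation}
When there are few zeros the right side is about $g/6$, whereas square-tiled cyclic covers realize $\pos(\cM)=g/3$. Our first result shows that the examples give the correct constant.

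\begin{theorem}\label{thm:main}
Let $\cM$ be an invariant subvariety in a genus $g$ stratum with $n$ zeros. Then
\[
\pos(\cM)\ge\frac g3-\frac{n+7}6.
\]
\end{theorem}

\begin{corollary}\label{cor:sharp}
In strata with $o(g)$ zeros, at most $(2/3+o(1))g$ of the exponents $\lambda_1,\ldots,\lambda_g$ vanish, and the constant $2/3$ cannot be lowered. For $g\equiv3\pmod 6$, the least value of $\pos(\cM)$ in the genus $g$ strata with at most four zeros is $g/3$ or $g/3-1$.
\end{corollary}

Theorem~\ref{thm:main} weakens as the number of zeros grows, while \eqref{eq:EKZ} improves. Together they give a bound that is independent of the stratum.

\begin{corollary}\label{cor:uniform}
Every invariant subvariety $\cM$ in genus $g$ satisfies $\pos(\cM)>(g-2)/5$.
\end{corollary}

Our second result improves this for Teichm\"uller curves. It applies to every invariant subvariety defined over $\mathbb Q$, since these contain square-tiled surfaces.

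\begin{theorem}\label{thm:curves}
Let $\cM$ be an invariant subvariety in genus $g$ that contains a Teichm\"uller curve. Then $\pos(\cM)\ge(g-3)/4$.
\end{theorem}

We do not determine the optimal constant when the number of zeros is comparable to $g$. Over all strata, our results only place the largest asymptotic proportion of vanishing exponents between $2/3$ and $4/5$. We do not know whether the term $n/6$ in Theorem~\ref{thm:main} is needed.

One step of the proof shares an idea with Yang's work on rank and rel \cite{Yan26}. Yang differentiates relative periods along a family in which they satisfy linear equations, and finds that the motion of the zeros contributes a quadratic term, which survives only at simple zeros \cite[Proposition~2.4]{Yan26}. We make a similar computation along a Teichm\"uller disc, where the relative periods are affine functions of the parameter. Differentiating $\int\omega$ twice along a meromorphic vector field on the total space produces a meromorphic function that vanishes on $\sum_i(k_i-1)z_i$, where the $z_i$ are the zeros of $\omega$. So the vector field must have many poles. On the other hand, we show that a deformation of small rank can always be realized by a vector field with few poles. This step uses Abel's theorem and lower bounds for spaces of products of sections, which also appear, in other forms, in \cite{Yan26}.

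Forni gave a criterion for positivity of exponents in terms of cylinders \cite{For11}, and Filip showed that zero exponents are always explained by the monodromy group \cite{Fil17}. Square-tiled cyclic covers were studied in \cite{FMZ11,EKZ11}. The Teichm\"uller curves with $\pos(\cM)=1$ were classified by M\"oller \cite{Mol11} and by Aulicino and Norton \cite{AN20}. For fibred surfaces, the counterpart of \eqref{eq:EKZ} is Xiao's bound $(5g+1)/6$ on the relative irregularity \cite{Xia87}. Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN18} and Gonz\'alez-Alonso, Stoppino and Torelli \cite{GST19} compared the rank of a deformation with the Clifford index of a divisor supporting it, building on the adjoint forms of Collino and Pirola \cite{CP95}. Their work is the closest precedent for Proposition~\ref{prop:support}, and the subpencil argument of Paranjape and Ramanan \cite{PR88} is the model for Proposition~\ref{prop:maximal}. In an arbitrary family of curves the rank of the deformation can be as small as one \cite{GT18}, so the Teichm\"uller condition is essential.

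\section{Proof of Theorem~\ref{thm:main}}
We first replace the exponents by a rank. For a tangent vector $v$ to $\cM$ at $(X,\omega)$, let $\theta_v\colon H^{1,0}(X)\to H^{0,1}(X)$ be the cup product with the Kodaira--Spencer class of $v$. Let $G$ be the identity component of the Zariski closure of the monodromy group of $\cM$ on $H^1(X;\bR)$. We use Filip's theorem \cite{Fil17} in the following form: the number $2(g-\pos(\cM))$ of zero exponents equals the dimension of the zero weight space in $H^1(X;\bR)$ of a maximal $\bR$-split torus of $G$. The next lemma is a standard consequence.

\begin{lemma}\label{lem:rank}
For every tangent vector $v$ to $\cM$, one has $\rk\theta_v\le\pos(\cM)$.
\end{lemma}

\begin{proof}
After passing to a finite cover of the normalization of $\cM$, we have a polarized variation of Hodge structure over a smooth quasi-projective variety, with monodromy in $G$. The group $G$ is reductive, so it is the stabilizer of its invariant tensors. By the theorem of the fixed part \cite[Theorem~7.22]{Sch73}, the Hodge components of an invariant tensor are flat, and hence are annihilated by $\theta_v$ and by its conjugate. Thus $\Theta=\theta_v+\overline{\theta_v}$ lies in the real Lie algebra of $G$.

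The operator $\Theta$ is self-adjoint for the Hodge inner product, so it is diagonalizable over $\bR$ and lies in the Lie algebra of a maximal $\bR$-split torus. Its kernel has dimension $2(g-\rk\theta_v)$ and contains the zero weight space of that torus. The lemma now follows from Filip's theorem.
\end{proof}

The next four statements are algebraic. Let $\kk$ be an algebraically closed field of characteristic zero with a nonzero derivation $\partial$, and let $C$ be a smooth projective curve of genus $g$ over $\kk$. We think of $C$ as the generic member of a one parameter family. A \emph{lift} is a derivation of $\kk(C)$ that extends $\partial$. If $u$ is a local coordinate at $p\in C$, there is a unique lift $\delta$ with $\delta u=0$. It preserves $\cO_{C,p}$, and every lift has the form $\nu=\delta+\nu(u)\,\partial_u$. The \emph{polar divisor} of $\nu$ is the effective divisor whose multiplicity at $p$ is the order of the pole of $\nu(u)$. This order does not depend on $u$.

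Consider the sheaf of derivations of $\cO_C$ whose restriction to $\kk$ is $f\partial$ for some regular function $f$. It is locally free with basis $\delta,\partial_u$. Let $\cE=\cE_C$ be its dual, and let $dt\in H^0(\cE)$ be the functional that returns $f$. Then $\cE$ has local basis $dt,du$, and there is an exact sequence
\[
0\longrightarrow\cO_C\xrightarrow{\ dt\ }\cE\longrightarrow K_C\longrightarrow0.
\]
We write $\bar x$ for the image in $K_C$ of a section $x$ of $\cE$, and identify $\Lambda^2\cE$ with $K_C$ so that $dt\wedge x=\bar x$. The connecting map $H^0(K_C)\to H^1(\cO_C)$ is the cup product with the Kodaira--Spencer class. We denote its rank by $\kappa$, so that
\begin{equation}\label{eq:h0E}
h^0(\cE)=g-\kappa+1.
\end{equation}

If $\nu$ is a lift with polar divisor $D$, then contraction with $\nu$ is a surjection $\iota_\nu\colon\cE\to\cO_C(D)$ sending $dt$ to $1$. Its kernel is a line subbundle, which $x\mapsto\bar x$ maps isomorphically onto $K_C(-D)$. Every line subbundle of $\cE$ other than $\cO_C\,dt$ is the kernel of a unique lift.

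Let $\pi\colon C\to Y$ be a finite map to a smooth projective curve over $\kk$. Derivations of $\kk(Y)$ extend uniquely to $\kk(C)$, so the generic fiber of $\cE_C$ is obtained from that of $\cE_Y$ by extending scalars. The field trace therefore defines a map $\Tr$ from rational sections of $\cE_C$ to rational sections of $\cE_Y$. It is compatible with the usual trace of one forms, and
\begin{equation}\label{eq:trace}
\iota_\delta\Tr x=\Tr(\iota_\delta x)
\end{equation}
whenever $\delta$ is a rational section of the dual of $\cE_Y$. The following is the version of Abel's theorem that we need.

\begin{lemma}\label{lem:abel}
The maps $\pi^*$ and $\Tr$ send regular sections to regular sections. In particular, if $x\in H^0(\cE_C)$ and $\Tr\bar x=0$, then $\Tr x\in\kk\,dt$.
\end{lemma}

\begin{proof}
The assertion about $\pi^*$ is clear from the local bases. Fix $q\in Y$, and let $\cO'$ be the integral closure of $\cO_{Y,q}$ in $\kk(C)$. Choose $y\in\cO'$ that takes distinct values at the points above $q$ and is unramified at each of them. Then $\cO'=\cO_{Y,q}[y]$. If $m$ is the minimal polynomial of $y$, the inverse different is $m'(y)^{-1}\cO'$.

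Let $\delta$ be a local section at $q$ of the dual of $\cE_Y$. Then $\delta y=-m^\delta(y)/m'(y)$, where $m^\delta$ is obtained by applying $\delta$ to the coefficients of $m$. So $\delta$ maps $\cO'$ into the inverse different. A regular section $x$ of $\cE_C$ is a combination over $\cO'$ of $dt$ and the $df$ with $f\in\cO'$, so $\iota_\delta x$ lies in the inverse different and has regular trace. By \eqref{eq:trace}, $\Tr x$ is regular at $q$. Finally, if $\Tr\bar x=0$, then $\Tr x$ is a global section of $\cO_Y\,dt$.
\end{proof}

We also use the linear Kneser theorem of Hou, Leung and Xiang \cite[Theorem~2.4]{HLX02}. Let $R$ and $S$ be nonzero $F_0$-subspaces of a finite separable extension of a field $F_0$, and let $RS$ be the span of their products. Then $F=\{f:fRS\subset RS\}$ is a field containing $F_0$, and
\begin{equation}\label{eq:kneser}
\dim_{F_0}RS\ge\dim_{F_0}FR+\dim_{F_0}FS-[F:F_0].
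\end{equation}
In our application, Abel's theorem compensates for the last term.

\begin{lemma}\label{lem:kneser}
For every globally generated line bundle $M$ on $C$, one has
\[
g-h^0(K_C\otimes M^{-1})\ge h^0(\cE)-h^0(\cE\otimes M^{-1})-1.
\]
\end{lemma}

\begin{proof}
We may assume that $M$ is nontrivial. Choose a base point free pencil in $|M|$, defining a map $h\colon C\to\bP^1$, and set $F_0=\kk(h)$. Dimensions in this proof are taken over $F_0$. For any vector bundle $\mathcal V$ on $C$, the $F_0$-span of $H^0(\mathcal V)$ in the generic fiber has dimension $h^0(\mathcal V)-h^0(\mathcal V\otimes M^{-1})$, since both numbers count the summands of nonnegative degree in $h_*\mathcal V$. Let $U$ and $T$ be the $F_0$-spans of $H^0(\cE)$ and $H^0(K_C)$. We must show that $\dim T\ge\dim U-1$.

Set $R=\{f\in\kk(C):f\,dt\in U\}$ and $S=\{\bar x:x\in U\}$, so that $1\in R$ and $\dim U=\dim R+\dim S$. If $S=0$, then $H^0(\cE)=\kk\,dt$ and there is nothing to prove. Otherwise, note that $f\bar x=(f\,dt)\wedge x$ for $f\in R$ and $x\in U$. The wedge product of two global sections of $\cE$ is a global section of $K_C$, so $RS\subset T$.

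Identify one forms with functions using $dh$, and let $F$ be the field in \eqref{eq:kneser}. It is the function field of a curve $Y$ through which $h$ factors. We write $\Tr$ for the trace from $C$ to $Y$. Since $\bP^1$ has no regular one forms, the trace to $F_0$ vanishes on $T$. For $\alpha\in RS$ and $f\in F$ we have $f\alpha\in T$, so $f\Tr\alpha$ has trace zero in $F_0$. The trace form of $F$ over $F_0$ is nondegenerate, and hence $\Tr\alpha=0$.

In particular $\Tr$ vanishes on $S$. By Lemma~\ref{lem:abel}, it sends $H^0(\cE)$ into $\kk\,dt$, so it sends $U$ into $F_0\,dt$ and $R$ into $F_0$. Thus $R=F_0\oplus R_0$, where $R_0$ consists of the elements of trace zero. It follows that $FR=F\oplus FR_0$, so $\dim FR\ge[F:F_0]+\dim R-1$. Now \eqref{eq:kneser} gives
\[
\dim T\ge\dim RS\ge\dim R+\dim S-1=\dim U-1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:maximal}
Let $A$ be a line subbundle of $\cE$ with $h^0(A)$ as large as possible. Then $h^0(\cE)-h^0(A)\le\kappa+2$.
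\end{proposition}

\begin{proof}
Write $w=h^0(\cE)$, $a=h^0(A)$ and $b=w-a$. We have $a\ge1$ because of the section $dt$, and we may assume $b\ge1$. Let $M\subset A$ be the subsheaf generated by $H^0(A)$, so that $h^0(M)=a$. Set $W=H^0(\cE\otimes M^{-1})$ and $w'=\dim W\ge1$.

For nonzero $s\in W$, the kernel of the map $H^0(\cE)\to H^0(K_C\otimes M^{-1})$ given by $x\mapsto s\wedge x$ is the space of sections of the saturation of $s(M)$. It contains $H^0(M)s$, and by the maximality of $a$ it equals $H^0(M)s$. So on the projective space of lines in $W$ there is an exact sequence
\[
0\to H^0(M)\otimes\cO(-2)\to H^0(\cE)\otimes\cO(-1)\to H^0(K_C\otimes M^{-1})\otimes\cO\to\mathcal Q\to0,
\]
where $\mathcal Q$ is locally free of rank $q=h^0(K_C\otimes M^{-1})-b$.

We claim that $q\ge w'-2$. In terms of the hyperplane class $\eta$, the total Chern class of $\mathcal Q$ is the truncation to degrees at most $w'-1$ of the power series
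\[
c(\eta)=(1-2\eta)^a(1-\eta)^{-w}=\sum_{j\ge0}c_j\eta^j.
\]
This series satisfies $(1-\eta)(1-2\eta)c'(\eta)=(w-2a-2b\eta)c(\eta)$, so
\[
2(j-1+b)\,c_{j-1}=(3j+w-2a)\,c_j-(j+1)\,c_{j+1}\qquad\text{for }j\ge1.
\]
If $q\le w'-3$, then $c_{q+1}=c_{q+2}=0$, and the recurrence gives $c_q=\cdots=c_0=0$. Since $c_0=1$, the claim follows.

Thus $h^0(K_C\otimes M^{-1})\ge b+w'-2$. Adding the inequality of Lemma~\ref{lem:kneser} gives
\[
g\ge(w-w'-1)+(b+w'-2)=w+b-3,
\]
and hence $b\le\kappa+2$ by \eqref{eq:h0E}.
\end{proof}

\begin{proposition}\label{prop:support}
Suppose that $g\ge3\kappa+5$. Then $\cE$ has a unique line subbundle with the largest number of sections. It is the kernel of a lift whose polar divisor has degree at most $2\kappa+1$.
\end{proposition}

\begin{proof}
Let $A$, $a$ and $b$ be as in the previous proof. Then $b\le\kappa+2$, and \eqref{eq:h0E} gives $a\ge g-2\kappa-1\ge\kappa+4$. Two distinct line subbundles have no nonzero section in common, so the inequality $a>b$ shows that $A$ is unique. Since $a\ge2$, it is the kernel of a lift $\nu$. Let $D$ be the polar divisor of $\nu$, and set
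\[
d=\deg D,\qquad r=h^0(\cO_C(D))-1,\qquad\rho=b-1.
\]
The space $\iota_\nu H^0(\cE)\subset H^0(\cO_C(D))$ has dimension $\rho+1$, and $a=h^0(K_C(-D))$. By \eqref{eq:h0E} and Riemann--Roch,
\begin{equation}\label{eq:numbers}
g=a+\rho+\kappa,\qquad d=\kappa+r+\rho,\qquad\rho\le r,\qquad\rho\le\kappa+1.
\end{equation}

Suppose for contradiction that $d\ge2\kappa+2$. Then
\begin{equation}\label{eq:large}
4r\ge2(r+\rho)\ge d+2,
\end{equation}
and in particular $r\ge1$. Let $Y$ be the normalization of the image of the map $C\to\bP^r$ defined by $|D|$. Let $\pi\colon C\to Y$ be the induced map, $e$ its degree, and $p$ the degree of the image in $\bP^r$. Then $r\le p$ and $ep\le d$, so $e\le3$ by \eqref{eq:large}.

Suppose first that $e=1$. Then $r\ge2$, and Castelnuovo's bound \cite[Chapter~III, \S2]{ACGH} gives
\[
g\le\sum_{i\ge1}\max\bigl(0,\,d-1-i(r-1)\bigr).
\]
By \eqref{eq:numbers}, the first three terms are at most $\kappa+\rho$, $\kappa+1$ and $\kappa-\rho+2$. By \eqref{eq:large}, the fourth is at most $1$ and the others vanish. So $g\le3\kappa+4$, contrary to our hypothesis.

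We may therefore assume that $e\in\{2,3\}$. Set $F=\kk(Y)$, and note that $H^0(\cO_C(D))\subset F$. The formula $\nu_0f=e^{-1}\Tr(\nu f)$ defines a derivation of $F$ extending $\partial$. Extend it to $\kk(C)$ and set $\zeta=\nu-\nu_0$. This derivation vanishes on $\kk$, so it is a rational vector field on $C$, and
\begin{equation}\label{eq:zeta}
\Tr(\iota_\zeta\beta)=0\qquad\text{for every rational one form $\beta$ on $Y$.}
\end{equation}

Consider the case $\zeta=0$, in which $\nu$ preserves $F$. By Lemma~\ref{lem:abel}, $H^0(\cE)$ is the direct sum of $H^0(\cE_Y)$ and the kernel of $\Tr$. For $x$ in this kernel, $\iota_\nu x$ lies in $F$ and has trace zero by \eqref{eq:trace}, so it vanishes. Thus $\iota_\nu H^0(\cE_Y)$ has dimension $\rho+1$.

Let $D^-$ be the largest divisor on $Y$ with $\pi^*D^-\le D$, so that $h^0(\cO_Y(D^-))=r+1$. If $u$ is a local coordinate on $Y$, then $\nu u$ lies in $F$ and its poles are locally bounded by $D$. Hence the polar divisor of $\nu$ on $Y$ is at most $D^-$, and the kernel of $\iota_\nu$ on $H^0(\cE_Y)$ has dimension at least $h^0(K_Y(-D^-))$. Since $h^0(\cE_Y)\le g(Y)+1$, Riemann--Roch on $Y$ gives
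\[
\rho\le g(Y)-h^0(K_Y(-D^-))=\deg D^--r.
\]
So $r+\rho\le\deg D^-\le d/2$, which contradicts \eqref{eq:large}.

It remains to treat the case $\zeta\ne0$. For $x\in H^0(\cE_Y)$, the function $\iota_\zeta\bar x=\iota_\nu x-\iota_{\nu_0}x$ lies in $F$. It vanishes by \eqref{eq:zeta}, so $\bar x=0$. Thus $H^0(\cE_Y)=\kk\,dt$, and by Lemma~\ref{lem:abel} the subspace
\[
V_1=\{\bar x:x\in H^0(A),\ \Tr x=0\}\subset H^0(K_C(-D))
\]
has codimension at most one. For $\bar x\in V_1$ we have $\Tr\bar x=0$. We also have $\iota_\nu x=0$, so \eqref{eq:trace} gives
\[
\Tr(\iota_\zeta\bar x)=-\Tr(\iota_{\nu_0}x)=0.
\]

Choose a nonzero rational one form $\beta$ on $Y$ whose polar divisor $E$ has degree at most two, and set $\psi=\iota_\zeta\beta$. This function is nonzero and has trace zero, so $\psi\notin F$. If $f\beta\in V_1$, then $\Tr f=\Tr(\psi f)=0$, and these two conditions define an $F$-subspace of dimension $e-2$. If $e=2$, then $V_1=0$ and $a\le1$, which is false. So $e=3$, and $V_1$ is contained in a one dimensional $F$-space of forms. The forms in this space determine an invertible subsheaf $\mathcal N$ of $\pi_*K_C(-D)$ with $V_1\subset H^0(Y,\mathcal N)$.

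Let $D^+$ be the smallest divisor on $Y$ with $\pi^*D^+\ge D$. The divisor $D$ is the sum of the pullback of a divisor of degree $p$ and an effective divisor of degree $d-3p$, so $\deg D^+\le d-2p$. If $u$ is a local coordinate on $Y$, then the poles of $\nu u$ and of its trace are locally bounded by $\pi^*D^+$. Hence the poles of $\psi$ are bounded by $\pi^*(D^++E)$. Set
\[
V_2=V_1\cap H^0\bigl(Y,\mathcal N(-D^+-E)\bigr).
\]
This subspace has codimension at most $d-2p+2$ in $V_1$. Moreover $\psi V_2\subset H^0(K_C(-D))$, and $\psi V_2\cap V_1=0$ because $\psi\notin F$. So $\dim V_2\le1$, and therefore $a\le d-2p+4$. On the other hand, $\rho\le r\le p$ and $d\ge3p$, so \eqref{eq:numbers} gives
\[
\kappa\ge d-2p\ge p\ge\rho.
\]
Thus $g=a+\rho+\kappa\le3\kappa+4$, which is again a contradiction.
\end{proof}

We now return to a point $(X,\omega)\in\cH(k_1,\ldots,k_n)$. For $\tau$ in the upper half plane $\bH$, let $X_\tau$ be the Riemann surface on which $\omega_\tau=\operatorname{Re}\omega+\tau\operatorname{Im}\omega$ is holomorphic. These surfaces form a holomorphic family $\cX\to\bH$, the \emph{Teichm\"uller disc} of $(X,\omega)$, and the zeros of $\omega_\tau$ form disjoint holomorphic sections $z_1,\ldots,z_n$.

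Let $\kk$ be an algebraic closure of the field of meromorphic functions on $\bH$, with $\partial=d/d\tau$. The tricanonical embedding of the family defines a curve $C$ over $\kk$, and $\kappa$ is the rank of $\theta_{\partial/\partial\tau}$ for all $\tau$ outside a discrete set. A lift $\nu$ involves only finitely many elements of $\kk$. After choosing branches of these over a small disc $\Delta\subset\bH$, it becomes a meromorphic vector field on $\cX_\Delta$ that projects to $\partial/\partial\tau$. Shrinking $\Delta$, we may assume that its poles lie along disjoint sections, with the multiplicities given by its polar divisor, and that each of these sections either equals some $z_i$ or is disjoint from all of them.

\begin{proposition}\label{prop:poles}
Along a Teichm\"uller disc, the polar divisor $D$ of any lift $\nu$ satisfies $3\deg D\ge2g-2-n$.
\end{proposition}

\begin{proof}
Let $z$ be the multivalued holomorphic function on $\cX_\Delta$ obtained by integrating $\omega_\tau$ from $z_1(\tau)$. Every absolute or relative period of $\omega_\tau$ has the form
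\[
\int_\gamma\operatorname{Re}\omega+\tau\int_\gamma\operatorname{Im}\omega.
\]
So two branches of $z$ differ by an affine function of $\tau$, and each branch restricts to an affine function of $\tau$ on each section $z_i$. Set
\[
\varphi=\nu z,\qquad\Psi=\nu\varphi.
\]
The branches of $\varphi$ differ by the constants $\int_\gamma\operatorname{Im}\omega$, and $\Psi$ is a single valued meromorphic function. It is holomorphic away from the poles of $\nu$.

Consider a section along which $\omega_\tau$ vanishes to order $k\ge0$ and $\nu$ has a pole of order $m\ge0$. Choose local coordinates $(\tau,y)$ in which it is given by $y=0$. Then $\nu=\partial_\tau+c(\tau,y)\partial_y$, where $c$ has a pole of order $m$, so $\nu$ lowers the order of vanishing along the section by at most $m+1$. Write $z=\ell(\tau)+f$, where $f$ vanishes to order $k+1$. Then
\[
\Psi=\ell''(\tau)+\nu^2f,
\]
and $\nu^2f$ has order at least $k-1-2m$. Along $z_i$ the function $\ell$ is affine, so $\Psi$ has order at least $k_i-1-2m$. Along any other section with $m\ge1$, it has order at least $-1-2m\ge-3m$.

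We claim that $\Psi$ is not identically zero. If $\varphi$ had no pole on a general fiber, then $d\varphi$ would be a holomorphic one form on that fiber whose periods are real and not all zero, which is impossible. So $\varphi$ has a pole of some order $j\ge1$ along a section, and $m\ge1$ there because $z$ is holomorphic. The term $c\,\partial_y\varphi$ then has a pole of order $j+1+m$, while $\partial_\tau\varphi$ has a pole of order at most $j$. So $\Psi$ has a pole, proving the claim.

On a general fiber, $\Psi$ is therefore a nonzero meromorphic function with
\[
\operatorname{div}\Psi\ge\sum_{i=1}^n(k_i-1)z_i-3D.
\]
Taking degrees proves the proposition.
\end{proof}

At a simple zero where $\nu$ is holomorphic, we may take $f=y^2$, and the value of $\Psi$ is $2c(\tau,0)^2$. This is the residue of $(d\varphi)^2/\omega_\tau$, which is the quadratic residue of \cite{Yan26} with the form of the second kind $d\varphi$ in place of a holomorphic form. It need not vanish, and this is the source of the term $n/6$ in Theorem~\ref{thm:main}.

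\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa$ be the generic rank along the Teichm\"uller disc of any point of $\cM$. If $g\ge3\kappa+5$, then Propositions~\ref{prop:support} and~\ref{prop:poles} give $2g-2-n\le3(2\kappa+1)$, that is, $g\le3\kappa+(n+5)/2$. Otherwise $g\le3\kappa+4$. Since $n\ge1$, in both cases
\[
g\le3\kappa+\frac{n+7}2.
\]
The theorem follows because $\kappa\le\pos(\cM)$ by Lemma~\ref{lem:rank}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The upper bound on the number of vanishing exponents is Theorem~\ref{thm:main}. If $n\le4$ and $3$ divides $g$, the theorem gives $\pos(\cM)\ge g/3-11/6$, and hence $\pos(\cM)\ge g/3-1$. Remark~\ref{rem:sharp} provides examples with four zeros and $\pos(\cM)=g/3$ for every $g\equiv3\pmod6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Since $k(k+2)/(k+1)\ge k+1/2$ for $k\ge1$, inequality \eqref{eq:EKZ} gives $24\pos(\cM)\ge4g-4+n$. Theorem~\ref{thm:main} gives $6\pos(\cM)\ge2g-n-7$. Adding these, we obtain $30\pos(\cM)\ge6g-11>6(g-2)$.
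\end{proof}

\section{Proof of Theorem~\ref{thm:curves}}
Over a Teichm\"uller curve the total space can be compactified, and we use this to replace Proposition~\ref{prop:poles} by a bound that does not involve $n$.

We recall the setting from \cite{Mol06} and \cite[Section~4]{CM12}. After passing to a finite unramified cover of the Teichm\"uller curve, we obtain a semistable fibration $f\colon S\to B$ of a smooth projective surface, whose singular fibers lie over the set $B_\infty$ of cusps. The zeros extend to disjoint sections $z_1,\ldots,z_n$. Let $F$ be the class of a fiber, let $K$ be the relative canonical class, and set $Z=\sum_ik_iz_i$. Then there is a number $\ell>0$ such that, numerically,
\begin{equation}\label{eq:classes}
\deg\Omega^1_B(\log B_\infty)=2\ell,\qquad K=Z+\ell F,\qquad z_i^2=-\frac{\ell}{k_i+1}.
\end{equation}
The bundle $\Omega=\Omega^1_S(\log f^{-1}(B_\infty))$ is an extension of the relative canonical bundle by $f^*\Omega^1_B(\log B_\infty)$. Hence $c_1(\Omega)=K+2\ell F$ and $c_2(\Omega)=2\ell(2g-2)$. By the Bogomolov--Sommese theorem \cite[Corollary~6.9]{EV92}, no invertible subsheaf of $\Omega$ is big.

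\begin{proposition}\label{prop:bogomolov}
Let $\cA\subset\Omega$ be a saturated invertible subsheaf, and write $\cA\cdot F=2g-2-d$. Then $d\ge g/2$.
\end{proposition}

\begin{proof}
The quotient $\Omega/\cA$ is torsion free of rank one, so $c_2(\Omega)\ge\cA\cdot(c_1(\Omega)-\cA)$. This says that
\[
\cA^2\ge\cA\cdot K-2\ell d.
\]
Consider the rational divisor class $P=\cA-Z/2$. By \eqref{eq:classes},
\[
\begin{aligned}
P^2&\ge\cA\cdot(K-Z)-2\ell d+\frac{Z^2}4\\
&=\ell\Bigl(2g-2-3d-\frac14\sum_{i=1}^n\frac{k_i^2}{k_i+1}\Bigr)
>3\ell\Bigl(\frac{g-1}2-d\Bigr).
\end{aligned}
\]
If $d\le(g-1)/2$, then $P^2>0$ and $P\cdot F=g-1-d>0$. By Riemann--Roch, $P$ is then big, and so is $\cA$ because $Z$ is effective. This is impossible, so $2d\ge g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Let $f\colon S\to B$ be the fibration associated with a Teichm\"uller curve in $\cM$. Let $\kk$ be an algebraic closure of $\bC(B)$, with the derivation given by a nonzero rational vector field on $B$, and let $C$ be the geometric generic fiber. Then $\cE$ is the restriction of $\Omega$ to $C$, and $\kappa\le\pos(\cM)$ by Lemma~\ref{lem:rank}. We also have $\kappa\ge1$, since the cohomology class of $\operatorname{Im}\omega$ is not of type $(1,0)$ and is the derivative of the class of $\omega_\tau$.

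If $g\le3\kappa+4$, then $g\le4\kappa+3$. Otherwise Proposition~\ref{prop:support} gives a line subbundle $A\subset\cE$ of degree $2g-2-d$ with $d\le2\kappa+1$. Being unique, $A$ is invariant under the Galois group of $\kk$ over $\bC(B)$, so it is defined over $\bC(B)$. It therefore extends to a saturated subsheaf of $\Omega$, which is invertible because $S$ is a smooth surface. By Proposition~\ref{prop:bogomolov}, $g\le2d\le4\kappa+2$. In both cases $\pos(\cM)\ge(g-3)/4$.
\end{proof}

We close by recalling from \cite{FMZ11,EKZ11} the examples used in Corollary~\ref{cor:sharp}.

\begin{remark}\label{rem:sharp}
Let $g\equiv3\pmod6$ and $N=g+1$, and let $X_t$ be the smooth projective model of
\[
y^N=x(x-1)(x-t),\qquad t\ne0,1.
\]
The map $x$ is totally ramified over $0$, $1$, $t$ and $\infty$, so $X_t$ has genus $g$. The form $\omega=dx/y^{N/2}$ is pulled back from the elliptic curve $w^2=x(x-1)(x-t)$ by a cover branched only over the points of order at most two. So the multiples of these forms make up a closed orbit $\cM$, and each has four zeros of order $(g-1)/2$.

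The deck group splits $H^1(X_t;\bC)$ into $N-1$ flat eigenspaces of dimension two. The holomorphic forms in the $j$th eigenspace are spanned by the $x^i\,dx/y^j$ with $0\le i<\lfloor3j/N\rfloor$. Unless $N/3<j<2N/3$, this eigenspace has pure Hodge type, so its Hodge norm is flat and its exponents vanish. Exactly $g/3$ values of $j$ remain, and hence $\pos(\cM)\le g/3$. Each of them contributes a positive exponent \cite{EKZ11}, so $\pos(\cM)=g/3$.
\end{remark}

\end{document}
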